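# An elementary proof of the Conte–Ng theorem on meromorphic Ginzburg–Landau waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conte and Ng proved, using Nevanlinna theory, that if the squared modulus of a traveling wave of the cubic or cubic-quintic complex Ginzburg–Landau equation is meromorphic, then it is elliptic, rational in one exponential, or rational. We give a short, self-contained proof for all values of the parameters. Two applications of Cauchy's inequality show that every solution is bounded away from its poles. This bound replaces all of the value distribution theory.

## 1. The theorem and its history

Consider the equation

$$
iA_t+pA_{xx}+q|A|^2A+r|A|^4A-i\gamma A=0,\qquad p,q,r\in\mathbb C,\quad p\ne0,\quad \gamma\in\mathbb R,
$$

in the following two cases:

- **CGL3:** $r=0$ and $\operatorname{Im}(q/p)\neq0$. We put $n=1$.
- **CGL5:** $\operatorname{Im}(r/p)\neq0$. We put $n=2$.

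A traveling wave has the form $A=\sqrt{M(z)}\,e^{i(\varphi(z)-\omega t)}$, where $z=x-ct$ and $c,\omega\in\mathbb R$. Write $c/p=\lambda-i\kappa$ with $\lambda,\kappa$ real, and put $\psi=\varphi'-\lambda/2$. The equation reduces to the standard system [2, §1]

$$
\frac{M''}{2M}-\frac{M'^2}{4M^2}-\kappa\frac{M'}{2M}-\psi^2+P(M)=0,\qquad
\psi'+\psi\frac{M'}{M}-\kappa\psi+Q(M)=0. \tag{1}
$$

Here $P$ and $Q$ are the real polynomials defined by

$$
P(X)+iQ(X)=\frac{rX^2+qX+\omega-i\gamma}{p}+\frac{\lambda^2}{4}-\frac{i\kappa\lambda}{2}.
$$

In both cases $\deg P\le n=\deg Q$.

A *meromorphic traveling wave* is a function $M$, meromorphic in $\mathbb C$, that satisfies (1) with some $\psi$ on some interval or disc. We do not assume that $M$ is real or that $\psi$ is meromorphic. The *class $W$* consists of the elliptic functions, the rational functions of one exponential $e^{kz}$ with $k\in\mathbb C$, and the rational functions of $z$.

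**Theorem** (Conte–Ng [2, Theorem 1]). *For all values of $p,q,r,\gamma,c,\omega$, every meromorphic traveling wave $M$ of CGL3 or CGL5 belongs to $W$.*

### Previous proofs

Eremenko [6, Theorem 2], building on [5], used Nevanlinna theory to obtain a general criterion. If an autonomous algebraic differential equation has a single monomial of top degree, and only finitely many Laurent series solutions with a pole at $0$, then its meromorphic solutions belong to $W$. For CGL5 this applies to the third-order equation for $M$ when $\operatorname{Re}(r/p)\ne0$. That condition excludes the parameters at which the elliptic waves occur [4, §§4.3 and 5.2].

Conte and Ng [2] treat all parameters by the following steps.

1. They eliminate $M$ from (1) to get an equation for $\psi$ of total degree 10 (CGL3) or 20 (CGL5).
2. They apply Clunie's lemma, which rests on the lemma on the logarithmic derivative, separately for transcendental and for rational $\psi$. In the first case they must then pass from poles of $\psi$ to poles of $M$.
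3. They deduce periodicity from the count of Laurent series, quoted from earlier work including [1, 7].
4. They handle simply periodic solutions with an estimate of the Nevanlinna characteristic and the first fundamental theorem.

The later accounts [3, 4] also rely on Nevanlinna theory, and I know of no other approach that covers all parameters.

### What is new

The new ingredient is Lemma 1, a universal bound for $M$ at distance greater than 1 from its poles. It removes steps 1 and 2 and reduces step 4 to Riemann's removable singularity theorem. No Nevanlinna theory, Wiman–Valiron theory or normal families are used, and CGL3 and CGL5 are treated together.

The count of Laurent series (Lemma 2) is known [1, 7, 2]. We prove it in full, by one calculation for both equations. Its use to produce periods is Eremenko's idea [5, 6]. The choice of a point by a weighted maximum in Lemma 1 is a classical device, familiar from Landau's proof of Bloch's theorem, Zalcman's lemma [9] and the doubling lemma of [8].

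## 2. A polynomial form of the system

Constants belong to $W$, so let $M$ be nonconstant. Put $J=2M\psi$. Multiplying the equations (1) by $4M^2$ and $2M$ respectively gives

$$
J^2=2MM''-M'^2-2\kappa MM'+F(M), \tag{2}
$$

$$
J'=\kappa J+H(M), \tag{3}
$$

where $F(X)=4X^2P(X)$ and $H(X)=-2XQ(X)$. All we use about these polynomials is that

$$
F(X)=aX^{n+2}+\text{lower terms},\qquad H(X)=bX^{n+1}+\text{lower terms},\qquad a,b\in\mathbb R,\quad b\ne0 .
$$

The value $a=0$ is allowed.

Let $G$ denote the right side of (2). Then $G'-2\kappa G=2J(J'-\kappa J)=2JH(M)$. Since $H(M)\not\equiv0$,

$$
J=\frac{G'-2\kappa G}{2H(M)}. \tag{4}
$$

Thus $J$ extends meromorphically to $\mathbb C$, and (2) and (3) hold throughout $\mathbb C$ by the identity theorem. By (2), $J$ is holomorphic wherever $M$ is. This is the advantage of $J$ over $\psi$, which can have poles at the zeros of $M$.

## 3. Solutions are bounded away from their poles

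The idea is that where $M$ is large and varies slowly, (2) makes $J$ at most of size $|M|^{1+n/2}$, while (3) needs the larger size $|M|^{1+n}$.

**Lemma 1.** *There is a constant $C$, depending only on $\kappa,F,H$, with the following property. If $(M,J)$ is a meromorphic solution of (2)–(3) and $M$ has no pole in the disc $|z-z_0|\le1$, then $|M(z_0)|\le C$.*

*Proof.* All implied constants depend only on $\kappa,F,H$. Fix $K_0\ge1$ such that $|H(X)|\ge\frac12|b||X|^{n+1}$ for $|X|\ge K_0$. We may assume that $z_0=0$ and $|M(0)|\ge K_0$.

Let $w$ maximize $(1-|z|)^2|M(z)|^n$ on the closed unit disc. Then $|w|<1$. Put

$$
\delta=\tfrac12(1-|w|),\qquad K=|M(w)|,\qquad T=\delta K^{n/2}.
$$

The maximum equals $4T^2$, and $\delta\le\frac12$. Hence

$$
|M(0)|^n\le4T^2\le K^n .
$$

So $K\ge K_0$, and it suffices to bound $T$.

On the disc $|z-w|\le\delta$ we have $1-|z|\ge\delta$, so maximality gives $|M|^n\le4K^n$ there. By Cauchy's inequality,

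$$
M=O(K),\qquad M'=O(K/\delta),\qquad M''=O(K/\delta^2)\qquad\text{for }|z-w|\le\delta/2 .
$$

On this smaller disc, (2) gives $J^2=O(K^2/\delta^2+K^{n+2})$, that is,

$$
J=O\bigl((1+T)K/\delta\bigr).
$$

By Cauchy's inequality again, $J'(w)=O\bigl((1+T)K/\delta^2\bigr)$. Now (3) gives

$$
\tfrac12|b|K^{n+1}\le|H(M(w))|=|J'(w)-\kappa J(w)|=O\bigl((1+T)K/\delta^2\bigr).
$$

Multiplying by $\delta^2/K$ yields $T^2=O(1+T)$. Hence $T=O(1)$. ∎

## 4. There are finitely many expansions at a pole

**Lemma 2.** *The system (2)–(3) has at most $2n$ solutions $(M,J)$, considered as meromorphic germs at $0$, for which $M$ has a pole at $0$.*

*Proof.* **The order of the pole.** Let $M=\mu z^{-m}+\cdots$ with $\mu\ne0$ and $m\ge1$. By (3), $J$ has a pole of order $(n+1)m-1$. Also

$$
2MM''-M'^2-2\kappa MM'=m(m+2)\mu^2z^{-2m-2}+\cdots .
$$

In (2), this expression has a pole of order $2m+2$, the term $J^2$ has a pole of order $2m+2nm-2$, and $F(M)$ has a pole of order at most $2m+nm$. If $nm<2$, the first order exceeds the other two. If $nm>2$, the second does. Both are impossible, so

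$$
nm=2,
$$

and $J$ has a pole of order $m+1$.

**The leading coefficients.** Write

$$
M=\mu z^{-m}\Bigl(1+\sum_{j\ge1}x_jz^j\Bigr),\qquad
J=s\mu z^{-m-1}\Bigl(1+\sum_{j\ge1}y_jz^j\Bigr),\qquad s\ne0 .
$$

The leading terms of (3) and (2) give

$$
b\mu^n=-(m+1)s,\qquad a\mu^n=s^2-m(m+2). \tag{5}
$$

Hence

$$
s^2+(m+1)\frac ab\,s-m(m+2)=0 .
$$

This quadratic has real coefficients and a negative constant term, so $s$ is real. There are two possible values of $s$, and each allows $n$ values of $\mu$. It remains to show that $(\mu,s)$ determines the solution.

**Uniqueness.** Suppose that two different solutions have the same $(\mu,s)$. Let $j\ge1$ be the first index at which their pairs $(x_j,y_j)$ differ, and let $(x,y)\neq(0,0)$ be the difference.

Subtract the equations for the two solutions. Compare the coefficients of $z^{j-m-2}$ in (3) and of $z^{j-2m-2}$ in (2). The terms containing $\kappa$ and the lower terms of $F$ and $H$ contribute only to higher powers of $z$. After dividing by $\mu$ and $\mu^2$ respectively, we get

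$$
\begin{aligned}
(j-m-1)\,s\,y&=(n+1)\,b\mu^n x,\\
2s^2y&=\bigl[\,2m(m+1)+2(j-m)(j-m-1)+2m(j-m)+(n+2)a\mu^n\,\bigr]x .
\end{aligned}
$$

By (5) and the identity $(n+2)m=2(m+1)$, these become

$$
\begin{aligned}
(j-m-1)\,y&=-(n+1)(m+1)\,x,\\
2s^2y&=\bigl[\,2(j+1)(j-m-2)+(n+2)s^2\,\bigr]x .
\end{aligned} \tag{6}
$$

Multiply the second equation by $j-m-1$ and substitute the first. Since $nm=2$, we have $2(n+1)(m+1)=(n+2)(m+2)$, and the result is

$$
(j+1)\bigl[\,2(j-m-1)(j-m-2)+(n+2)s^2\,\bigr]x=0 .
$$

A product of two consecutive integers is nonnegative, and $s^2>0$, so the bracket is positive. Thus $x=0$. The second equation of (6) then gives $y=0$, a contradiction. ∎

## 5. Proof of the theorem

Let $M$ be nonconstant, and let $\Gamma$ be its group of periods. This is a discrete subgroup of $\mathbb C$, so it has rank 0, 1 or 2.

The system is autonomous. Hence for each pole $z_0$ of $M$, the pair $\bigl(M(z_0+z),J(z_0+z)\bigr)$ is one of the germs in Lemma 2. If two poles give the same germ, their difference is a period of $M$, by the identity theorem. Therefore *the poles of $M$ lie in at most $2n$ cosets of $\Gamma$.*

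**Rank 0.** Then $M$ has finitely many poles. By Lemma 1 it is bounded near $\infty$, so the singularity at $\infty$ is removable. Thus $M$ is meromorphic on the Riemann sphere, that is, rational.

**Rank 1.** Let $\Gamma=\tau\mathbb Z$. Then $M(z)=R(e^{2\pi iz/\tau})$ with $R$ meromorphic in $\mathbb C\setminus\{0\}$. The poles of $M$ lie in finitely many cosets of $\tau\mathbb Z$, hence in a strip $|\operatorname{Im}(z/\tau)|\le L$. By Lemma 1, $|M(z)|\le C$ whenever $|\operatorname{Im}(z/\tau)|>L+1/|\tau|$. So $R$ is bounded near $0$ and near $\infty$. Both singularities are removable, and $R$ is rational.

**Rank 2.** Then $M$ is elliptic by definition.

In each case $M\in W$. ∎

## 6. Remarks

These remarks are not needed for the proof.

**1. Degrees.** Modulo $\Gamma$ there are at most $2n$ poles, each of order $2/n$. In ranks 0 and 1 there is no pole at the added points of the sphere. So the proof also recovers the known bound: the elliptic or rational function has degree at most 4. The lemmas hold for every integer $n\ge1$. For $n\ge3$ the relation $nm=2$ excludes poles, so Lemma 1 and Liouville's theorem show that $M$ is constant.

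**2. The third-order equation.** Eliminating $J$ gives the equation for $M$ used in [2, 4], which in our notation is

$$
(G'-2\kappa G)^2=4G\,H(M)^2 .
$$

Our proof covers every meromorphic solution with $G\not\equiv0$. Indeed, for nonconstant $M$, define $J$ by (4). Then $J^2=G$, and differentiating gives $J\bigl(J'-\kappa J-H(M)\bigr)=0$, so (3) holds.

Nonconstant solutions with $G\equiv0$ are artifacts of the elimination, and they are also discarded in [4, §3]. They are not traveling waves, because $J\equiv0$ in (3) forces $M$ to be constant.

**3. The reality condition is needed.** We used $a,b\in\mathbb R$ only to show that $s$ is real. The conclusion can fail without it. Let $\wp'^2=4\wp^3-1$, and put

$$
M=e^{2z}\wp(e^z),\qquad J=ie^{3z}\wp'(e^z).
$$

Direct substitution shows that this pair solves (2)–(3) with $\kappa=3$, $F(X)=-12X^3+8X^2$ and $H(X)=6iX^2$. But $M\notin W$, since $M$ has distinct poles arbitrarily close to one another.
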